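\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Qb}{\overline{\Q}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\noindent Algebraic geometry / Number theory.

\medskip
\noindent{\large Quadratic fields whose class group contains
$(\Z/5\Z)^2\times(\Z/5m\Z)^2$.}

\medskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.-} For every $m\geq 1$, the group
$(\Z/5\Z)^2\times(\Z/5m\Z)^2$ embeds in the class group of infinitely many
imaginary quadratic fields, and $(\Z/5\Z)^2\times\Z/5m\Z$ embeds in the class
group of infinitely many real quadratic fields. The number of these fields
grows at least like a power of the bound on the discriminant.

\vspace{5ex}

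Write $\Cl K$ for the ideal class group of a number field $K$, and $d_K$ for its
discriminant. For a finite abelian group $A$ and an integer $q>1$, the $q$-rank
$\rk_qA$ is the largest $r$ such that $(\Z/q\Z)^r$ embeds in $A$.

\medskip
The result of this note is the following.

\begin{theo}
Let $m\geq 1$ be an integer. Put $n=5m$ if $m$ is odd, and $n=10m$ if $m$ is
even. As $B\to\infty$, there are $\gg_m B^{1/(2n)}/(\log B)^2$ imaginary
quadratic fields $K$ with $|d_K|\leq B$ such that $\Cl K$ has a subgroup
isomorphic to
$$(\Z/5\Z)^2\times(\Z/5m\Z)^2 .$$
The same lower bound holds for the real quadratic fields such that $\Cl K$ has
a subgroup isomorphic to
$$(\Z/5\Z)^2\times\Z/5m\Z .$$
\end{theo}

Mestre \cite{Me} obtained the subgroup $(\Z/5\Z)^3$ for infinitely many
quadratic fields of each signature; a quantitative form is given in
\cite{GL2}. Yamamoto \cite{Ya} obtained $(\Z/m\Z)^2$ in the imaginary case and
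$\Z/m\Z$ in the real case. Theorem 1 gives both conclusions in the same fields,
and increases the $5$-rank of Yamamoto's groups of exponent $5m$ by $2$. In
particular, every abelian $5$-group of $5$-rank $\leq4$ and $25$-rank $\leq 2$
(resp. of $5$-rank $\leq 3$ and $25$-rank $\leq1$) embeds in the class group of
infinitely many imaginary (resp. real) quadratic fields.

\medskip
Here is an outline of the proof. We start from an elliptic curve $E$ over $\Q$
which has a rational point of infinite order and a rational point of order $5$,
and which is the quotient of a curve $E_0$ by a rational point of order $5$. We
extract an $n$-th root $s$ of a function
$$t=c\,\frac{x-x(P_1)}{x-x(P_2)},\qquad P_1,P_2\in nE(\Q).$$
This gives a hyperelliptic curve $X$, whose Jacobian $J$ has four rational
torsion points of interest:

i) two points killed by $n$, coming from $P_1$ and $P_2$, as in the geometric
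form of Yamamoto's construction \cite{GL1};

ii) a point of order $5$, coming from $E(\Q)$;

iii) a second point of order $5$, coming from the isogeny $E_0\to E$.

\noindent We then turn these points into ideal classes by the method of
Gillibert and Levin \cite{GL1}.

In \cite{Me}, an isogeny such as $E_0\to E$ is used to produce an unramified
extension. Here it has to produce a rational point of $J$, so that its
contribution can be added to the other three. We choose $c$ so that $t$ is a norm
from $E_0$, and apply the lemma below. Its proof adapts the classical use of
Hilbert's Theorem 90 to construct non-abelian extensions of degree $p^3$ (see
\cite{Ma}).

\medskip
{\sc Lemma.-} {\it Let $W\to X$ be an \'etale cyclic cover of degree $5$ of
smooth, projective, geometrically irreducible curves over $\Q$. Suppose its group is
generated by an automorphism $\sigma$ defined over $\Q$, and let $N$ be the norm.
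Let $b\in\Q(W)^*$ and $u\in\Q(X)^*$ be such that $N(b)=u^5$ and $\dv b$ is
divisible by $5$. Let $\tau$ be a $\Qb$-automorphism of $\Qb(W)$ which commutes
with $\sigma$, fixes $b$, and multiplies $u$ by a primitive fifth root of unity
$\xi$. Then the Jacobian of $X$ has a rational point of order $5$ which is not
fixed by $\tau$.}

\medskip
{\it Proof.} Since $b/u$ has norm $1$, there is $\gamma\in\Q(W)^*$ with
$\sigma\gamma/\gamma=b/u$. Put $g=N(\gamma)\in\Q(X)^*$. Then
$$g=\gamma^5\,u^{-10}\,b^4\,(\sigma b)^3\,(\sigma^2b)^2\,(\sigma^3b).$$
So the divisor of $g$ on $W$ is divisible by $5$. As the cover is \'etale, the
divisor of $g$ on $X$ is of the form $5\Delta$, with $\Delta$ rational over $\Q$.

The function $h=\tau\gamma/\gamma$ satisfies $\sigma h=\xi^{-1}h$, whence
$\tau g/g=N(h)=h^5$. If $\tau$ fixed the class of $\Delta$, then $\tau g/g$ would
be a fifth power in $\Qb(X)$, and $h$ would lie in $\Qb(X)$. This contradicts
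$\sigma h\neq h$. The class of $\Delta$ is therefore the required point.
\hfill$\Box$

\medskip
{\sc Remark.-} The $5$-rank is expected to be unbounded for each signature, and
Theorem 1 is far from proving this. In the real case, the fundamental unit costs
one cyclic factor. We enlarge Mestre's group there, but we do not obtain real
fields of $5$-rank $4$.

\section{The curve $X$ and its quadratic points}

\subsection{The curves $E$ and $E_0$}

Consider the curves
$$\begin{array}{ll}
E:&y^2-112xy-14883y=x^3-1353x^2,\\[2pt]
E_0:&y^2-242xy-243y=x^3-243x^2 .
\end{array}$$
Up to scaling, these are the members $a=123/11$ and $a=3^5$ of the family
$y^2+(1-a)xy-ay=x^3-ax^2$, on which $(0,0)$ has order $5$. The pair comes from
the classical parametrisation of $X(5)$; see \cite{Fi}. Let $T$ denote the point
$(0,0)$ of $E$.

By V\'elu \cite{Ve}, the quotient of $E_0$ by $\langle(0,0)\rangle$ is
$$y^2-242xy-243y=x^3-243x^2-72333810\,x-882085594410 .$$
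The invariants of $E$ are $c_4=10859920$ and $c_6=17361881000$, and those of this
quotient are $5^4c_4$ and $5^6c_6$. The two curves are thus isomorphic over $\Q$.
We obtain an isogeny
$$\pi:\;E_0\longrightarrow E$$
whose kernel is generated by a rational point of order $5$. Let $\sigma$ be the
translation by this point.

The curve $E$ has discriminant $3^5\cdot5^3\cdot11^5\cdot41^5$ and contains the
point
$$Q=\left(-\frac{6314}{9},\,-\frac{813604}{27}\right).$$
This point is not integral at $3$, so it has infinite order
\cite[VII.3.4]{Si}. From now on we complete the square and write $E$ as
$$y^2=f(x),\qquad f(x)=4x^3+7132x^2+3333792x+221503689 .$$

\subsection{The function $t$ and the curve $X$}

Let $S$ consist of the real place and the primes $\leq 25n^2$. It contains $2$,
the prime divisors of $n$, and the primes of bad reduction of $E$.

For an integer $k\geq2$, to be chosen shortly, put
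$$Q_1=Q,\qquad Q_2=kQ,\qquad P_i=nQ_i,\qquad
\beta=\frac{x-x(Q_1)}{x-x(Q_2)} .$$
Let $t\in\Q(E)$ be the norm of $\beta$ under the map $[n]:E\to E$. Then
$$\dv t=(P_1)+(-P_1)-(P_2)-(-P_2),$$
and the four points involved are distinct. Hence
\begin{equation}\label{t}
t=c\,\frac{x-x(P_1)}{x-x(P_2)},\qquad
c=t(O)=\frac{\Psi(x(Q_1))}{\Psi(x(Q_2))},
\end{equation}
where $\Psi(x)=\prod_{U\in E[n],\,U\neq O}(x-x(U))\in\Q[x]$.

The group $\prod_{v\in S}E(\Q_v)$ is compact, so $kQ$ can be made arbitrarily
close to $Q$ in it. Then $c$ is close to $1$ in each $\Q_v$, $v\in S$. We fix
$k\geq 2$ such that
\begin{equation}\label{c}
c\in(\Q_v^*)^n\qquad\mbox{for all }v\in S .
\end{equation}

Let $X$ be the smooth projective curve with function field $\Q(E)(s)$, where
$s^n=t$. The map $\rho:X\to E$ has degree $n$ and is totally ramified above
$\pm P_1$ and $\pm P_2$. In particular $X$ is geometrically irreducible. Let
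$A_i^{\pm}\in X(\Q)$ be the point above $\pm P_i$. We have
$$\rho^*(\pm P_i)=nA_i^\pm,\qquad \dv s=A_1^++A_1^--A_2^+-A_2^- .$$

By (\ref{t}), $x=x(s)$ is a fractional linear function of $s^n$. So $X$ is the
double cover
$$y^2=f(x(s))$$
of the $s$-line. Its branch points are the $4n$ solutions of $s^n=t(U)$,
$U\in E[2]$, and its genus is $2n-1$.

\subsection{Rational torsion on the Jacobian of $X$}

We show that {\it $J(\Q)$ has a subgroup isomorphic to
$(\Z/5\Z)^2\times(\Z/5m\Z)^2$.}

Let $e_1,e_2,e_3\in J(\Q)$ be the classes of the divisors
$$D_i=A_i^+-A_i^--\rho^*\big((Q_i)-(-Q_i)\big)\quad(i=1,2),\qquad
D_3=\rho^*\big((T)-(O)\big).$$
For $i=1,2$, the divisor $nD_i$ is the pull-back of
$(P_i)-(-P_i)-n(Q_i)+n(-Q_i)$, which is principal on $E$. Thus
$ne_1=ne_2=0$. Clearly $5e_3=0$.

Now let $W=X\times_EE_0$. Since $\pi$ is \'etale and $\rho$ has a totally
ramified point, $W$ is geometrically irreducible. It is an \'etale cover of $X$
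with group $\langle\sigma\rangle$. Let $\zeta$ be a primitive $n$-th root of
unity, and let $\tau$ be the automorphism of $\Qb(W)$ which fixes $\Qb(E_0)$ and
sends $s$ to $\zeta s$. It commutes with $\sigma$, and it fixes $D_1$, $D_2$ and
$D_3$.

As $5$ divides $n$, we can write $[n]=\pi\circ\pi'$ for an isogeny
$\pi':E\to E_0$ defined over $\Q$. Let $b\in\Q(E_0)$ be the norm of $\beta$ under
$\pi'$, and put $u=s^{n/5}$. Then $N(b)=t=u^5$. The zeros and poles of $b$ lie
above the points $\pm P_i$, where $W\to E_0$ has ramification index $n$. So the
divisor of $b$ on $W$ is divisible by $5$. The lemma gives a point
$e_4\in J(\Q)$ of order $5$ with $\tau e_4\neq e_4$.

Suppose that $a_1e_1+a_2e_2+a_3e_3+a_4e_4=0$, with $a_i\in\Z$. Applying $\tau-1$
shows that $5$ divides $a_4$. Hence
$$a_1D_1+a_2D_2+a_3D_3=\dv F$$
for some $F\in\Qb(X)^*$. This divisor is fixed by $\tau$, so $\tau F/F$ is a
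constant, necessarily of the form $\zeta^j$. Therefore $F=s^jF_0$ with
$F_0\in\Qb(E)$. Comparing orders at the four points $A_i^\pm$ gives
$$a_1\equiv-a_1\equiv j,\qquad a_2\equiv -a_2\equiv-j\pmod n .$$
So $(a_1,a_2)$ is congruent modulo $n$ to $(0,0)$ or, if $n$ is even, possibly to
$(n/2,n/2)$. In either case $2a_3e_3=0$, whence $a_3e_3=0$. The same argument
applied to this last relation has $j\equiv0\pmod n$. It shows that
$a_3((T)-(O))$ is principal on $E$, so $5$ divides $a_3$.

Thus the homomorphism $(\Z/n\Z)^2\times(\Z/5\Z)^2\to J(\Q)$ defined by the $e_i$
is injective if $n$ is odd, and its kernel is killed by $2$ if $n$ is even. In
both cases its image has $(\Z/5m\Z)^2\times(\Z/5\Z)^2$ as a quotient. A quotient
of a finite abelian group is isomorphic to a subgroup of it, and the assertion
follows.

\subsection{Conditions on $s$ for a prime not to split}

The constant $c$ was imposed by the norm condition, and $X$ need not have a
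rational Weierstrass point. We use the following statement in its place.

\medskip
{\it For every prime $\ell$, there is a non-empty open set $V_\ell\subset\Q_\ell$
on which $f(x(s))$ is defined and is not a square in $\Q_\ell$. Moreover,
$f(x(s))$ takes both signs on the real line.}

\medskip
The conditions are open, so one suitable value of $s$ suffices in each case.

Let first $v\in S$. By (\ref{c}), $c=s_v^n$ for some $s_v\in\Q_v^*$. The function
$x(s)$ has a simple pole at $s_v$, so $f(x(s))$ has a pole of order $3$ there.
Near $s_v$ it therefore takes values in every class of $\Q_v^*/(\Q_v^*)^2$. This
settles the real place and the primes of $S$.

Now let $\ell>25n^2$, and denote reduction modulo $\ell$ by a bar. Choose
$\lambda\in\Q^*$ such that $\beta'=\lambda\beta$ is a unit at the generic point of
$\bar E$. The map $[n]$ is finite \'etale on the smooth model of $E$ over
$\Z_\ell$. So the norm $t'=\lambda^{n^2}t$ of $\beta'$ is also a unit at that
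point, and $\bar t'$ is the norm of $\bar\beta'$. We may write $t'$ as a quotient
of two primitive polynomials of degree $1$ in $\Z_\ell[x]$. Putting
$z=\lambda^ns$, the equation $s^n=t$ becomes $z^n=t'$.

We use Weil's bound \cite[Th.~5.41]{LN} in the following form. If
$G\in\F_\ell[z]$ has degree $\leq 4n$ and is not a constant times a square, the
number of $z\in\F_\ell$ at which $G(z)$ is a non-square is at least
$$\tfrac12\big(\ell-4n-(4n-1)\sqrt\ell\big)>2 .$$
There are two cases.

\smallskip
i) {\it $\bar t'$ is not constant.} Then $x=(az^n+a')/(dz^n+d')$, with
coefficients in $\Z_\ell$ and $ad'-a'd$ a unit. Let $G(z)$ be the reduction of
the polynomial $(dz^n+d')^4f(x)$, which has degree $\leq4n$. The function
$\bar t'$ takes four distinct values at $x=\infty$ and at the roots of $\bar f$.
At least two of these values are finite and non-zero, and their $n$-th roots are
simple roots of $G$. So $G$ is not a constant times a square. Choose
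$z\in\Z_\ell$ such that $G(\bar z)$ is a non-square. Then $f(x)$ is not a square
in $\Q_\ell$.

\smallskip
ii) {\it $\bar t'$ is constant.} The divisor
$(\bar P_1)+(-\bar P_1)-(\bar P_2)-(-\bar P_2)$ is then zero. Hence
$\bar Q_1=\pm\bar Q_2+U$ for some $U\in\bar E(\F_\ell)$ of order $r$ dividing
$n$. Factor $[n]$ as
$$\bar E\longrightarrow\bar E/\langle U\rangle\longrightarrow\bar E .$$
The divisor of $\bar\beta'$ is
$(\bar Q_1)+(-\bar Q_1)-(\bar Q_2)-(-\bar Q_2)$, and its image under the first
map is zero. So the norm of $\bar\beta'$ under that map is a constant in
$\F_\ell^*$. The second map has degree $n^2/r$, which is a multiple of $n$.
Therefore $\bar t'\in(\F_\ell^*)^n$.

By Weil's bound applied to $\bar f$, there is $x\in\Z_\ell$ such that
$\bar f(\bar x)$ is a non-square and the denominator of $t'$ is a unit at $x$.
Hensel's lemma gives $z\in\Z_\ell$ with $z^n=t'(x)$, and $s=z/\lambda^n$ is the
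value we want.

\subsection{Passage to class groups}

We use two known results, which we state for a morphism
$\phi:X\to\mathbf{P}^1$ of degree $2$ over $\Q$. Let $\Sigma$ be the set of primes
of bad reduction of $X$.

\medskip
(A) (Gillibert and Levin \cite{GL1}, in the form of \cite[Th.~4.1]{KL}.) {\it For
each integer $q>1$ there is a thin set $\Omega_q\subset\Q$ with the following
property. If $P\in X(\Qb)$ and $\phi(P)\in\Q\setminus\Omega_q$, then $K=\Q(P)$ is
quadratic and
$$\rk_q\Cl K\;\geq\;\rk_qJ(\Q)_{\rm tors}+\#\Sigma-{\rm rank}\,O_{K,\Sigma}^*,$$
where $O_{K,\Sigma}^*$ is the group of elements of $K$ which are units at all
primes not above $\Sigma$.}

\medskip
(B) (Kulkarni and Levin \cite[Th.~1.2]{KL}.) {\it Let $\Omega\subset\Q$ be thin,
let $\Sigma'$ be a finite set of places, and let $\epsilon>0$. Consider the points
$P$ such that $\phi(P)$ lies in $\Q\setminus\Omega$, has height $\leq H$, and
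satisfies $|\phi(P)|_v<\epsilon$ for all $v\in\Sigma'$. As $H\to\infty$, these
points generate $\gg H^2/(\log H)^2$ distinct quadratic fields.}

\medskip
Fix a sign. By \S1.4 and weak approximation, there is $s_0\in\Q$ which lies in
$V_\ell$ for every $\ell\in\Sigma$ and for which $f(x(s_0))$ has this sign. Take
$\phi=s-s_0$ and $\Sigma'=\Sigma\cup\{\infty\}$. Let $\Omega$ be the union of the
sets $\Omega_q$, for $q$ a prime power dividing $5m$, and let $\epsilon$ be small.

The fields $K=\Q(\sqrt{f(x(s))})$ given by (B) then have the chosen signature,
and no prime of $\Sigma$ splits in them. By Dirichlet's theorem, the rank of
$O_{K,\Sigma}^*$ is $\#\Sigma$ if $K$ is imaginary and $\#\Sigma+1$ if $K$ is
real. It follows from (A) and \S1.3 that, for every prime power $q$ dividing $5m$,
$$\begin{array}{lll}
\rk_5\Cl K\geq4,\quad&\rk_q\Cl K\geq2\quad&\mbox{if $K$ is imaginary,}\\[2pt]
\rk_5\Cl K\geq3,&\rk_q\Cl K\geq1&\mbox{if $K$ is real.}
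\end{array}$$
By the structure theorem for finite abelian groups, $\Cl K$ contains the group
stated in Theorem 1.

Finally, $f(x(s))$ is, up to a square, a binary form of degree $4n$ in the
numerator and denominator of $s$. So $|d_K|\ll_m H^{4n}$. Taking for $H$ a small
constant multiple of $B^{1/(2n)}$, we obtain $\gg_m B^{1/(2n)}/(\log B)^2$ fields
with $|d_K|\leq B$. This proves Theorem 1.

\end{document}
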